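\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Hamiltonian stationary manifolds]{On the analyticity of Hamiltonian stationary Lagrangian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Warren that a $C^{1}$ Hamiltonian stationary Lagrangian submanifold of $\C^{n}$ is real analytic. Translating the potential function inside a ball leads to a single identity. Read in $W^{2,p}$, the identity gives a third derivative; read in $W^{3,p}$, it gives analyticity. The only elliptic estimate needed is the Calder\'on--Zygmund inequality for an operator with constant coefficients. The proof applies to weak solutions whose Hessian is close to any fixed matrix, and singular sets of capacity zero are removable.
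\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Lagrangian submanifolds of $\C^{n}$ that are \emph{Hamiltonian stationary}: their volume is critical under the flow of $J\nabla H$ for every $H\in C_{c}^{\infty}(\C^{n})$. Chen and Warren \cite{CW} proved that such a submanifold is real analytic as soon as it is $C^{1}$, a fourth order counterpart of Morrey's theorem on minimal submanifolds \cite[Theorem 10.7.1]{Mo}. We give a direct proof. It uses no De Giorgi--Nash, Evans--Krylov, Campanato or Schauder theory, and it does not appeal to the analyticity of smooth solutions of elliptic equations.

Let us set up the equation. For a function $u$ on a domain $\Omega\subset\R^{n}$, the gradient graph $\Gamma_{u}=\{(x,Du(x)):x\in\Omega\}$ is Lagrangian, with induced metric $g=I+(D^{2}u)^{2}$. We call $u\in W^{2,n}_{loc}(\Omega)$ a weak solution of the \emph{variational Hamiltonian stationary equation} if
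\begin{equation}\label{var}
\int_{\Omega}\sqrt{\det g}\,g^{ij}u_{ik}\eta_{jk}\,dx=0\qquad\text{for all }\eta\in C_{c}^{\infty}(\Omega).
\end{equation}
Repeated indices are summed. For smooth $u$, this is equivalent to the \emph{geometric Hamiltonian stationary equation}
\begin{equation}\label{geo}
\Delta_{g}\theta=0,\qquad\theta=\sum_{i=1}^{n}\arctan\lambda_{i},
\end{equation}
where the $\lambda_{i}$ are the eigenvalues of $D^{2}u$; see \cite{HL,Oh}. We write $S^{n\times n}$ for the space of real symmetric matrices.

\begin{thm}\label{T1}
For each $M\in S^{n\times n}$ there is $c(n,M)>0$ with the following property. Let $Q\subset\Omega$ be a compact set of capacity zero, possibly empty. If $u$ is a weak solution of \eqref{var} on $\Omega\setminus Q$ and
\[
|D^{2}u-M|\leq c(n,M)\quad\text{a.e.},
\]
then $u$ extends to a real analytic solution of \eqref{var} and \eqref{geo} on $\Omega$.
\end{thm}

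The case $M=0$ contains \cite[Theorem 1.1]{CW}. Capacity zero means that there are $\phi_{k}\in C_{c}^{\infty}(\R^{n})$, with $0\leq\phi_{k}\leq1$ and $\phi_{k}=1$ near $Q$, that tend to zero in $W^{1,2}(\R^{n})$. For $n\geq3$ it is equivalent to ask only that $D\phi_{k}\to0$ in $L^{2}$, as in \cite{CW}. For $n\leq2$ the full norm is needed, since otherwise every compact set would qualify.

The proof runs as follows. Cut $u$ off to get a function $w$ on a torus. The equation for $w$ has a rough right hand side, but this vanishes on a ball. Now compose $w$ with a diffeomorphism that is translation by $a\in\R^{n}$ near the center of the ball and is the identity outside the ball. The right hand side does not change, and the operator changes analytically in $a$. So the composed function $w_{a}$ should depend on $a$ as regularly as the operator does. In $W^{2,p}$ we get Lipschitz dependence, which means $u\in W^{3,p}$. In $W^{3,p}$ we get analytic dependence, which means that $u$ is analytic.

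The geometric result follows by choosing coordinates. Distances in the Grassmannian $Gr(n,2n)$ are measured by the largest principal angle, and vectors in $\{0\}\times\R^{n}$ are called vertical.

\begin{thm}\label{T2}
Any $C^{1}$ Hamiltonian stationary Lagrangian submanifold of $\C^{n}$ is real analytic. More generally, there are positive constants $c_{0}(n)$ and $c_{0}(n,\delta)$, $\delta>0$, such that the following hold for every Lagrangian plane $P$.
\begin{enumerate}
\item[(a)] Let $\Gamma$ be a Hamiltonian stationary Lagrangian that is locally a Lipschitz graph over $P$. If almost all its tangent planes lie in the ball of radius $c_{0}(n)$ about $P$, then $\Gamma$ is real analytic.
\item[(b)] Let $u\in W^{2,n}(\Omega)$ satisfy \eqref{var}, and let $P$ make an angle of at least $\delta$ with every nonzero vertical vector. If almost all tangent planes of $\Gamma_{u}$ lie in the ball of radius $c_{0}(n,\delta)$ about $P$, then $\Gamma_{u}$ is real analytic.
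\end{enumerate}
\end{thm}

We should be precise about how (a) and (b) compare with the second assertion of \cite[Theorem 1.3]{CW}, which is worded for a solution of \eqref{var} and an arbitrary ball of radius $c_{0}(n)$. The proof there begins by writing $\Gamma_{u}$ as a graph over a plane in the ball and using \eqref{var} for the new potential. Part (a) makes explicit the two hypotheses behind this step, and so it is the statement that argument establishes. Neither hypothesis is a formality. Equation \eqref{var} tests only vertical variations, which a rotation does not preserve. Also, the ball condition alone does not produce a graph, as the curve $y=K|x|$ shows for large $K$ and vertical $P$. Part (b) dispenses with both hypotheses. We do not prove that its radius can be kept independent of $\delta$ when only \eqref{var} is assumed, and the argument in \cite{CW} does not show this either. The obstacle is of the same kind as in the conjecture of Lawson and Osserman \cite[Conjecture 2.1]{LO} on vertical variations of minimal graphs.

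The original proof in \cite{CW} first shows that $u\in W^{3,2}$ and passes to \eqref{geo}. It then applies the De Giorgi--Nash theorem, a nonsmooth Lewy--Yuan rotation and the Schauder theory of concave equations. The resulting estimates for \eqref{geo}, \cite[Theorem 1.2]{CW}, are neither used nor reproved here. The closest earlier proof is that of Bhattacharya, Chen and Warren \cite{BCW}, which also avoids the phase and which works in symplectic manifolds; see also \cite{BS}. It proceeds from a $W^{3,2}$ estimate, through comparison with constant coefficient solutions and an iteration lemma, to $C^{2,\alpha}$, and then bootstraps to $C^{\infty}$. Both routes need a further theorem to get from smooth to analytic. For weak solutions of \eqref{geo}, Bhattacharya, Orriols and Skorobogatova \cite{BOS} and Ding \cite{Di} have recently obtained partial regularity and Allard-type theorems. The cone constructed in \cite{BOS} shows that a Hessian bound without smallness is not enough when $n\geq5$.

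The devices we use are known. Proving analyticity by inserting a parameter and applying the implicit function theorem is due to Masuda \cite{Ma} and Angenent \cite{An}, and the localized translations are those of Escher, Pr\"uss and Simonett \cite{EPS}; see also \cite{KL}. For second order elliptic systems, compare \cite{KLM} and especially Koch and Nadirashvili \cite{KN}, who also pass from Lipschitz to H\"older continuous derivatives to (partial) analyticity. Absorbing a small measurable perturbation into an $L^{p}$ estimate is classical \cite{Me}, as is the cutoff argument for sets of capacity zero \cite{Se}. The simplification here comes from applying the translation identity to the weak solution of \eqref{var} itself, so that one identity supplies both the initial gain of regularity and the analyticity.

In section 2 we record two computations with the Euler--Lagrange equation. Theorem \ref{T1} is proved in section 3, and Theorem \ref{T2} in section 4.

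\section{The Euler--Lagrange equations}

For $M\in S^{n\times n}$ put $g=I+M^{2}$ and
\[
V(M)=\sqrt{\det g}=\left|\det(I+\sqrt{-1}M)\right|,\qquad A(M)=\sqrt{\det g}\,g^{-1}M.
\]
The map $A:S^{n\times n}\to S^{n\times n}$ is real analytic, and it is the gradient of $V$. The volume of $\Gamma_{u}$ is $\int V(D^{2}u)\,dx$. Hence \eqref{var} says that the volume is critical along the paths $u+t\eta$, and it can be written as
\begin{equation}\label{divdiv}
\partial_{i}\partial_{j}A^{ij}(D^{2}u)=0
\end{equation}
in the sense of distributions. Since $A(N)=N+O(|N|^{3})$, the linearization at $M=0$ is $\Delta^{2}$. This is all that the $C^{1}$ theorem requires. The next two lemmas serve for general $M$ and for the set $Q$.

\begin{lem}\label{symbol}
For every $M\in S^{n\times n}$, the operator $v\mapsto\partial_{i}\partial_{j}(A'(M)D^{2}v)^{ij}$ has symbol $\sqrt{\det g}\,(g^{ij}\xi_{i}\xi_{j})^{2}$. In particular it is elliptic.
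\end{lem}

\begin{proof}
The symbol is the second derivative of $V(M+t\,\xi\otimes\xi)$ at $t=0$. Since $(I+\sqrt{-1}M)^{-1}=g^{-1}(I-\sqrt{-1}M)$, the formula for the determinant of a rank one perturbation gives
\[
V(M+t\,\xi\otimes\xi)=V(M)\left|1+t\,\xi^{T}g^{-1}M\xi+\sqrt{-1}\,t\,\xi^{T}g^{-1}\xi\right|.
\]
The second derivative at $t=0$ is $V(M)(\xi^{T}g^{-1}\xi)^{2}$.
\end{proof}

\begin{lem}\label{phase}
If $u$ is smooth, then $\partial_{j}A^{ij}(D^{2}u)=\sqrt{\det g}\,g^{ij}\theta_{j}$. Thus \eqref{var} and \eqref{geo} are equivalent for smooth $u$.
\end{lem}

\begin{proof}
The Jacobian matrix of $x+\sqrt{-1}Du$ has determinant $e^{\sqrt{-1}\theta}\sqrt{\det g}$, so its cofactor matrix is
\[
e^{\sqrt{-1}\theta}\left(\sqrt{\det g}\,g^{-1}-\sqrt{-1}A(D^{2}u)\right).
\]
The rows of the cofactor matrix of a Jacobian are divergence free. Take the divergence, multiply by $e^{-\sqrt{-1}\theta}$, and take the imaginary part.
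\end{proof}

\section{Proof of Theorem \ref{T1}}

We begin with a general equation in double divergence form. Let $F$ be a real analytic map from a neighborhood of $0$ in $S^{n\times n}$ to $S^{n\times n}$, with $F(0)=0$. Assume that
\[
Lv=\partial_{i}\partial_{j}(F'(0)D^{2}v)^{ij}
\]
is elliptic, that is, its symbol $\sigma(\xi)$ does not vanish for $\xi\neq0$.

\begin{prop}\label{main}
There is $\ep>0$, depending only on $n$ and $F$, such that every $u\in W^{2,\infty}_{loc}(\Omega)$ with $|D^{2}u|\leq\ep$ a.e.\ and
\[
\partial_{i}\partial_{j}F^{ij}(D^{2}u)=0
\]
in the sense of distributions is real analytic.
\end{prop}

We work on the torus $\T=(\R/2\pi\mathbb{Z})^{n}$, which contains the ball $B_{3}$. Fix $p=2n$ and write $W^{k,p}=W^{k,p}(\T)$. For $k<0$ this is the space of sums of derivatives of order at most $|k|$ of $L^{p}$ functions. For $k=2,3$, let $X_{k}$ be $W^{k,p}$ modulo constants. We need three standard facts.

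\begin{enumerate}
\item[(i)] (Calder\'on--Zygmund \cite{CZ}.) A smooth function on $\R^{n}\setminus\{0\}$ that is homogeneous of degree zero defines a bounded Fourier multiplier on $L^{p}(\T)$. Let $G$ be the operator with multiplier $1/\sigma(\xi)$ at $\xi\neq0$ and $0$ at $\xi=0$. Applying this fact to $\xi^{\alpha}/\sigma(\xi)$, $|\alpha|=4$, and using the Poincar\'e inequality, we see that
\[
G:W^{k-4,p}\to X_{k}\ \text{ is bounded},\qquad GL=\mathrm{id}\ \text{ on }X_{k}.
\]
\item[(ii)] (Morrey's embedding \cite[Chapter 7]{GT}.) Since $p>n$, we have $W^{1,p}\subset C^{0}(\T)$, and so $W^{1,p}$ is a Banach algebra. Substituting into the power series of $F$, we see that $N\mapsto F(N)$ is an analytic map near $0$ in $W^{1,p}(\T;S^{n\times n})$.
\item[(iii)] (Implicit function theorem \cite[\S15]{De}.) Let $X$ be a Banach space and let $\Psi$ be an analytic map from a neighborhood of $(0,0)$ in $\R^{n}\times X$ to $X$, with $\Psi(0,0)=0$ and $\partial_{v}\Psi(0,0)$ invertible. Then there are $\rho>0$ and an analytic map $\mathcal{S}$, defined on an open subset of $\R^{n}\times X$, such that $v=\mathcal{S}(a,\Psi(a,v))$ whenever $|a|<\rho$ and $\|v\|<\rho$.
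\end{enumerate}

\begin{proof}[Proof of Proposition \ref{main}]
Constants $C$ depend only on $n$ and $F$. Move a given point of $\Omega$ to the origin, replace $u$ by $r^{-2}u(rx)$, and subtract an affine function. This preserves the hypotheses, so we may assume that $B_{3}\subset\Omega$ and $\|u\|_{W^{2,\infty}(B_{3})}\leq C\ep$. We show that $u$ is analytic near $0$.

\smallskip
\emph{Step 1: The identity.} Fix $\zeta\in C_{c}^{\infty}(B_{3})$ with $\zeta=1$ on $B_{2}$, and $\chi\in C_{c}^{\infty}(B_{2})$ with $\chi=1$ on $B_{1}$. For small $a\in\R^{n}$, the map $\Phi_{a}(x)=x+\chi(x)a$ is a diffeomorphism of $\T$ that preserves $B_{2}$. Put
\[
w=\zeta u,\qquad w_{a}=w\circ\Phi_{a}.
\]
Then $\|w_{a}\|_{W^{2,\infty}}\leq C\ep$, and
\begin{equation}\label{shift}
w_{a}(x)=u(x+a)\quad\text{for }x\in B_{1}.
\end{equation}
By the chain rule, every distribution $v$ satisfies
\[
(\partial_{i}v)\circ\Phi_{a}=\partial_{i}^{a}(v\circ\Phi_{a}),\qquad\text{where}\quad\partial_{i}^{a}=\partial_{i}-\frac{\chi_{i}}{1+a\cdot D\chi}\,a\cdot D.
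\]
The coefficients of $\partial_{i}^{a}$ are analytic functions of $a$ with values in $C^{2}(\T)$, by the geometric series. Hence $\partial_{i}^{a}$ is analytic in $a$ as a bounded operator $W^{k+1,p}\to W^{k,p}$ for $|k|\leq2$. The $\partial_{i}^{a}$ commute, so the matrix $D_{a}^{2}v=(\partial_{i}^{a}\partial_{j}^{a}v)$ is symmetric. Define
\[
\Psi(a,v)=G\,\partial_{i}^{a}\partial_{j}^{a}F^{ij}(D_{a}^{2}v).
\]

The distribution $f=\partial_{i}\partial_{j}F^{ij}(D^{2}w)$ vanishes on $B_{2}$, and $\Phi_{a}$ is the identity outside a compact subset of $B_{2}$. Therefore
\[
\partial_{i}^{a}\partial_{j}^{a}F^{ij}(D_{a}^{2}w_{a})=f\circ\Phi_{a}=f.
\]
Applying $G$, we obtain
\begin{equation}\label{key}
\Psi(a,w_{a})=\Psi(0,w)\qquad\text{for all small }a.
\end{equation}

\smallskip
\emph{Step 2: The identity in $X_{2}$.} Let $E(N)=F(N)-F'(0)N$. Then
\[
\Psi(0,v)=v+G\,\partial_{i}\partial_{j}E^{ij}(D^{2}v).
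\]
Since $E'(0)=0$, the Lipschitz constant of $E$ on matrices of size $C\ep$ is at most $C\ep$. So (i) and \eqref{key} give
\begin{align*}
\|w_{a}-w\|_{X_{2}}&\leq\|\Psi(0,w_{a})-\Psi(0,w)\|_{X_{2}}+C\ep\|w_{a}-w\|_{X_{2}}\\
&=\|\Psi(0,w_{a})-\Psi(a,w_{a})\|_{X_{2}}+C\ep\|w_{a}-w\|_{X_{2}}.
\end{align*}
The first term on the last line is at most $C\ep|a|$. Indeed, $|F(D_{a}^{2}w_{a})|\leq C\ep$ and $|F(D_{a}^{2}w_{a})-F(D^{2}w_{a})|\leq C\ep|a|$ pointwise, while $\partial_{i}^{a}\partial_{j}^{a}-\partial_{i}\partial_{j}$ has norm at most $C|a|$ from $L^{p}$ to $W^{-2,p}$. The second term is finite, and we absorb it by taking $\ep$ small. By \eqref{shift},
\[
\|D^{2}u(\cdot+a)-D^{2}u\|_{L^{p}(B_{1})}\leq C\ep|a|.
\]
The difference quotients of $D^{2}u$ are thus bounded in $L^{p}$, so that $u\in W^{3,p}(B_{1})$ and $\|u\|_{W^{3,p}(B_{1})}\leq C\ep$.

\smallskip
\emph{Step 3: The identity in $X_{3}$.} Replace $u$ by $9u(x/3)$ and form $w$ and $w_{a}$ again. Then \eqref{shift} and \eqref{key} still hold, and now $\|w_{a}\|_{X_{3}}\leq C\ep$. Near $(0,0)$, the map $\Psi$ is the composition of the analytic maps
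\[
X_{3}\xrightarrow{\ D_{a}^{2}\ }W^{1,p}\xrightarrow{\ F\ }W^{1,p}\xrightarrow{\ \partial_{i}^{a}\partial_{j}^{a}\ }W^{-1,p}\xrightarrow{\ G\ }X_{3},
\]
by Step 1, (ii) and (i). Moreover $\Psi(0,0)=0$ and $\partial_{v}\Psi(0,0)=GL=\mathrm{id}$. Take $\rho$ and $\mathcal{S}$ from (iii); they depend only on $n$ and $F$. If $C\ep<\rho$, then \eqref{key} yields
\[
w_{a}=\mathcal{S}(a,\Psi(0,w))
\]
for all small $a$. Thus $a\mapsto w_{a}\in X_{3}$ is analytic. The linear map $v\mapsto Dv(0)$ is bounded on $X_{3}$ by (ii), and $Dw_{a}(0)=Du(a)$ by \eqref{shift}. Hence $Du$, and with it $u$, is analytic near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{symbol}, Proposition \ref{main} applies to $F(N)=A(M+N)-A(M)$. Let $c(n,M)$ be the resulting $\ep$. Applying the proposition to $u-\frac{1}{2}x^{T}Mx$, we find that $u$ is analytic on $\Omega\setminus Q$. In view of Lemma \ref{phase}, this finishes the proof when $Q$ is empty.

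In general it suffices to extend $u$ to a weak solution on $\Omega$ with the same Hessian bound. Let $\psi_{k}=1-\phi_{k}$, with $\phi_{k}$ as in the definition of capacity zero. Then $\psi_{k}$ vanishes near $Q$ and $\psi_{k}\to1$ in $W^{1,2}_{loc}$. In particular $Q$ has measure zero.

Suppose $h$ is locally Lipschitz on $\Omega\setminus Q$, with $Dh$ bounded near $Q$. If $h$ is bounded, then $\psi_{k}h\to h$ and $D(\psi_{k}h)\to Dh$ in $L^{2}_{loc}(\Omega)$. So $h$ extends to a locally Lipschitz function on $\Omega$ with the same gradient almost everywhere. The local Lipschitz bound does not involve $\sup|h|$, so by truncation the same holds for unbounded $h$. Applying this to $Du$ and then to $u$, we get $u\in W^{2,\infty}_{loc}(\Omega)$, with the Hessian bound unchanged.

By Lemma \ref{phase}, the vector field
\[
Y^{i}=\partial_{j}A^{ij}(D^{2}u)=\sqrt{\det g}\,g^{ij}\theta_{j}
\]
is divergence free on $\Omega\setminus Q$. Let $\eta\in C_{c}^{\infty}(\Omega)$ and test against $\theta\,(\psi_{k}\eta)^{2}$. As $\theta$ and $D^{2}u$ are bounded, the Cauchy--Schwarz inequality gives
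\[
\int(\psi_{k}\eta)^{2}|D\theta|^{2}\,dx\leq C\int|D(\psi_{k}\eta)|^{2}\,dx.
\]
The right side is bounded in $k$, so $Y\in L^{2}_{loc}(\Omega)$ by Fatou's lemma. Since $D\psi_{k}\to0$ in $L^{2}$, we conclude that
\begin{align*}
\int A^{ij}(D^{2}u)\,\eta_{ij}\,dx&=\lim_{k\to\infty}\int A^{ij}(D^{2}u)\,\partial_{j}(\psi_{k}\eta_{i})\,dx=-\lim_{k\to\infty}\int Y^{i}\psi_{k}\eta_{i}\,dx\\
&=-\lim_{k\to\infty}\int Y^{i}\,\partial_{i}(\psi_{k}\eta)\,dx=0.
\end{align*}
Thus \eqref{divdiv} holds on all of $\Omega$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\begin{proof}
We start with (a). Unitary maps preserve the hypotheses, so we may assume $P=\R^{n}\times\{0\}$. Near a given point, choose balls $B$ and $B'$ such that $\Gamma\cap(B\times B')$ is the graph of a Lipschitz map $B\to B'$. The Lagrangian condition says that the differential of this map is symmetric, so the map is $Du$ for some $u\in W^{2,\infty}(B)$.

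Given $\eta\in C_{c}^{\infty}(B)$, take $H(x,y)=\eta(x)\beta(y)$, where $\beta\in C_{c}^{\infty}(B')$ equals $1$ near $Du(\operatorname{supp}\eta)$. Near $\Gamma_{u}$ we have $J\nabla H=(0,D\eta)$, so for small $t$ the flow of $J\nabla H$ carries $\Gamma_{u}$ to $\Gamma_{u+t\eta}$. Hence $u$ satisfies \eqref{var}. The tangent planes of $\Gamma_{u}$ are the graphs of the matrices $D^{2}u(x)$, and therefore $|D^{2}u|\leq c(n,0)$ if $c_{0}(n)$ is small. By Theorem \ref{T1}, $u$ is analytic.

If $\Gamma$ is a $C^{1}$ submanifold and $q\in\Gamma$, then a small neighborhood of $q$ satisfies the hypotheses of (a) with $P=T_{q}\Gamma$. This proves the first assertion.

For (b), let $U_{M}$ be the set of graphs of symmetric matrices $N$ with $|N-M|<c(n,M)$. These sets are open in the Lagrangian Grassmannian, and they cover the compact set of planes $P$ allowed in (b). By Lebesgue's covering lemma there is $c_{0}(n,\delta)>0$ such that, for each such $P$, the Lagrangian planes within distance $c_{0}(n,\delta)$ of $P$ lie in a single $U_{M}$. Then $|D^{2}u-M|<c(n,M)$ almost everywhere, and Theorem \ref{T1} applies.
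\end{proof}

Because $M$ is arbitrary in Theorem \ref{T1}, the last corollary of \cite{CW} follows with no change of coordinates.

\begin{cor}
Every weak solution $u\in C^{2}(\Omega)$ of \eqref{var} is real analytic.
\end{cor}

\begin{proof}
Apply Theorem \ref{T1} on a small ball about $x_{0}\in\Omega$, with $M=D^{2}u(x_{0})$.
\end{proof}

\end{document}
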